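\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\TT}{\mathbb T}
\newcommand{\ST}{\mathbb S}
\newcommand{\RT}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}

\begin{document}
\title[Extension of structure and faithfulness]{Extension of structure and the faithfulness theorem for globular theories}
\author{Claude}
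\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke proved the conjecture of Maltsiniotis that, starting from the initial globular theory, the free adjunction of liftings is always faithful. We determine exactly which theories can replace the initial one in his theorem, in its stronger form for models. They include the theory of every globular operad, but not that of strict $\omega$-groupoids. For cellular theories we strengthen the conclusion: the free functors are comonadic and preserve connected limits.

Between coherators, the monic units of the faithfulness theorem turn out to be trivial cofibrations. To show this we deduce, from the recent pushout theorem of OpenAI, that the models of every Grothendieck coherator form a Quillen model category and that every morphism of coherators induces a Quillen equivalence. Previously a semi-model structure was known, under a bound on the arities of the generating operations.
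\end{abstract}

\maketitle

\section{Introduction}

Suppose that a subset $X$ of a set $K$ carries a binary operation. Whatever $K$ may be, the operation extends to it: we keep the products that we were given and choose the others at will.
\[
\xymatrix{X\times X \ar[d] \ar[r] & X \ar[d] \\ K\times K \ar@{.>}[r] & K}
\]
Nothing of the kind holds for groups, where the equations get in the way. In this paper we apply the remark to higher categorical structures, whose operations are adjoined in stages, each with a boundary prescribed in terms of the earlier ones.

The weak $\omega$-groupoids of Grothendieck and the weak $\omega$-categories of Maltsiniotis \cite{Mal} are structures of this kind. Their theories are built from the initial globular theory $\Theta_0$ by a chain
\begin{equation}\label{eq:chain}
\Theta_0=\TT_0\longrightarrow\TT_1\longrightarrow\TT_2\longrightarrow\cdots\longrightarrow\TT_\omega
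\end{equation}
whose steps freely adjoin liftings for parallel pairs of operations. We call a composite of such steps, of any ordinal length and with any domain, a \emph{cellular morphism}. Maltsiniotis conjectured that the functors $J:\TT_m\to\TT_n$ of \eqref{eq:chain} are faithful. Bourke \cite[Theorems 5.1 and 5.2]{Bou} proved the stronger statement that the left adjoints $J_!:\Mod(\TT_m)\to\Mod(\TT_n)$ are faithful; equivalently, that the units $X\to J^*J_!X$ are monic. We improve his theorem in three ways.

\begin{enumerate}
\item \emph{The base of the chain.} Let $\TT$ be any globular theory. Then $J_!$ is faithful for all cellular morphisms $\TT\to\ST$ and $J:\ST\to\RT$ if and only if each connected $\TT$-model embeds in a contractible one (Theorem~\ref{thm:criterion}). The condition is evident for $\Theta_0$, which is Bourke's case. It holds for the theory of every globular operad, whatever its equations (Theorem~\ref{thm:taut}). Over the theory of strict $\omega$-groupoids, on the other hand, even $J$ can fail to be faithful.
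\item \emph{The conclusion.} For the functors of \eqref{eq:chain}, and their transfinite analogues, $J_!$ is comonadic, preserves connected limits and has a cartesian unit (Theorem~\ref{thm:comonadic}).
\item \emph{The homotopical content.} If $J$ is a cellular morphism between coherators, then the unit $X\to J^*J_!X$ is a trivial cofibration at every model $X$, cofibrant or not (Theorem~\ref{thm:unit}). This refers to a Quillen model structure, which we construct for every coherator in Theorem~\ref{thm:model}.
\end{enumerate}

The third result should be set against recent progress on the homotopy hypothesis. Henry \cite{Hen} reduced the hypothesis to a conjecture about pushouts, and OpenAI \cite{OAI} has proved that conjecture. Their theorem concerns cellular models of coherators whose generating operations satisfy a dimension bound, and it yields a left semi-model structure. We take it as an input and remove both the cellularity assumption on the model and the dimension bound. In particular, the homotopy hypothesis holds for all coherators in the sense of \cite{Mal,Bou}. Only Section~\ref{sect:homotopy} depends on \cite{OAI}.

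Our main tool, Lemma~\ref{lem:extension}, extends a structure along a monomorphism one operation at a time. This way of arguing is familiar from the transfer of algebras over cofibrant operads \cite{BV,BM}, and operations are also interpreted in their order of adjunction in \cite{OAI}. The device of retaining the fillers of a given subobject appears in Nikolaus' work on algebraically fibrant objects \cite{Nik}, on which Bourke's proof rests. Those two authors construct free objects, whereas we put a structure on an object chosen in advance. Our second result uses normal forms, and the closest earlier work here is \cite{DFMRV,Mar}. There free algebras on computads are described by terms, and Markakis proves that the terms are familially representable, for signatures with a dimension bound. We need free extensions of arbitrary models, and impose no bound.

The paper is arranged as follows. Section~\ref{sect:background} fixes notation and Section~\ref{sect:extension} contains the extension lemma. The three results above are proved in Sections~\ref{sect:faithful}, \ref{sect:normal} and~\ref{sect:homotopy}. In Section~\ref{sect:general} we leave the globular setting, and remove the finiteness and length hypotheses from Bourke's faithfulness theorem for iterated algebraic injectives.

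\section{Background on theories and cellular morphisms}\label{sect:background}

\subsection{Globular objects}

We write $D^n$ for the representable globular set of dimension $n$ and $S^n\subseteq D^{n+1}$ for its successor's boundary, with $S^{-1}=\varnothing$. Let $X$ be a globular object in a presheaf category $\E$. For a globular set $A$ we write $X(A)\in\E$ for the object of maps $A\to X$, computed pointwise. Thus $X(D^n)=X(n)$, and $X(S^n)$ is the object of parallel pairs of $n$-cells. A \emph{lifting} of a parallel pair is a preimage under $X(n+1)\to X(S^n)$. A globular set is \emph{contractible} if all of its parallel pairs have liftings.

A morphism $p:Y\to Z$ of globular objects induces maps
\[
\hat p_n:Y(n+1)\longrightarrow Y(S^n)\times_{Z(S^n)}Z(n+1)\qquad(n\geq-1).
\]
A map of globular sets is a \emph{trivial fibration} if all of these are surjective; equivalently, if it has the right lifting property against monomorphisms.

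\subsection{Theories and models}

The objects of $\Theta_0$ are the globular cardinals
\[
\vec m=D^{m_1}+_{D^{m_2}}D^{m_3}+_{D^{m_4}}\cdots+_{D^{m_{k-1}}}D^{m_k},
\]
in which an iterated target of each globe is glued to an iterated source of the next. They are finite and non-empty, and we write $(n)$ for $D^n$ regarded as one of them. A \emph{globular theory} is an identity on objects functor $\Theta_0\to\TT$ which preserves these sums, and a \emph{model} is a presheaf on $\TT$ which sends them to limits. We regard a model as a globular set $X$ with an operation $u^X:X(\vec m)\to X(\vec k)$ for each $u:\vec k\to\vec m$ in $\TT$. A model in $[\C^{op},\Set]$ is a functor $\C^{op}\to\Mod(\TT)$.

We use the following facts from \cite[Proposition 2.1]{Bou}. The category $\Mod(\TT)$ is finitarily monadic over globular sets, and the free functor $F$ sends $\vec m$ to $\TT(-,\vec m)$. For a morphism of theories $J:\TT\to\ST$, the restriction functor $J^*$ has a left adjoint $J_!$, which agrees with $J$ on representables. So $J$ is faithful whenever $J_!$ is, and $J_!$ is faithful just when its units $\eta_X$ are injective on cells. We often omit $J^*$, and speak of $\TT$-morphisms into an $\ST$-model.

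\subsection{Cellular morphisms}

Given a parallel pair $u,v:(n)\rightrightarrows\vec m$ in $\TT$, let $\TT[\phi]$ be the theory obtained by freely adjoining a lifting $\phi:(n+1)\to\vec m$. A morphism of theories is \emph{cellular} if it is a transfinite composite of morphisms $\TT_\alpha\to\TT_\alpha[\phi_\alpha]$. The $\phi_\alpha$ are its \emph{generators}. Since any family of pairs can be well-ordered, all the functors $\TT_m\to\TT_n$ of \eqref{eq:chain} are cellular.

On a $\TT$-model $X$ the pair $(u,v)$ induces a map $\partial\phi^X:X(\vec m)\to X(S^n)$. By \cite[Proposition 2.5]{Bou}, to extend the structure of $X$ to $\TT[\phi]$ is to lift this map to some $\phi^X:X(\vec m)\to X(n+1)$, and the morphisms of $\TT[\phi]$-models are the $\TT$-morphisms commuting with $\phi$. At a limit ordinal, a structure is a compatible family of structures for the earlier theories, and likewise for morphisms \cite[Section 5.3]{BG}. The same descriptions follow for models in a presheaf category.

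A theory $\TT$ is \emph{cellular} if $\Theta_0\to\TT$ is so. It is \emph{contractible} if all of its parallel pairs have liftings, that is, if each $F\vec m$ is contractible. A \emph{coherator} is a theory with both properties. Choosing liftings in turn shows that any cellular theory maps to any contractible one. Adjoining liftings for all pairs $\omega$ times shows that any theory has a cellular morphism to a contractible one.

\section{Extension of structure}\label{sect:extension}

Let $J:\TT\to\ST$ be cellular. Consider the following data in a presheaf category.
\begin{itemize}
\item A $\TT$-model $Y$, an $\ST$-model $Z$ and a $\TT$-morphism $p:Y\to Z$.
\item A possibly empty family of $\ST$-models $X_i$ which are sub-$\TT$-models of $Y$. We require that $p$ restricts to an $\ST$-morphism on each $X_i$, and that the operations of $X_i$ and $X_j$ agree on each $X_i(\vec m)\cap X_j(\vec m)$.
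\end{itemize}

\begin{Lemma}\label{lem:extension}
Suppose that each inclusion $\bigcup_iX_i(\vec m)\to Y(\vec m)$ has the left lifting property against $\hat p_n$ for all $n\geq0$. Then the $\TT$-structure of $Y$ extends to an $\ST$-structure for which $p$ and the inclusions $X_i\to Y$ are $\ST$-morphisms.
\end{Lemma}
\begin{proof}
We extend the structure to each $\TT_\alpha$ in turn, in such a way that $p$ and the inclusions are $\TT_\alpha$-morphisms. There is nothing to do at a limit ordinal. For a generator $\phi:(n+1)\to\vec m$ adjoined to $\TT_\alpha$, consider the square
\[
\xymatrix@C=5em{
\bigcup_iX_i(\vec m) \ar[d] \ar[r]^-{(\phi^{X_i})} & Y(n+1) \ar[d]^{\hat p_n}\\
Y(\vec m) \ar@{.>}[ur] \ar[r]_-{(\partial\phi^Y,\ \phi^Zp)} & Y(S^n)\times_{Z(S^n)}Z(n+1).}
\]
The upper map exists because the $\phi^{X_i}$ agree on intersections, and the lower one because $p$ is a $\TT_\alpha$-morphism. The square commutes because the inclusions are $\TT_\alpha$-morphisms and the restrictions of $p$ commute with $\phi$. Take $\phi^Y$ to be a diagonal filler. The two triangles say that it has the required boundary and that it is preserved by $p$ and by the inclusions.
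\end{proof}

In $\Set$ the hypothesis holds whenever $p$ is a trivial fibration. Call a morphism of models a \emph{cofibration} if it has the left lifting property against those morphisms of models which are trivial fibrations.

\begin{Corollary}\label{cor:cofibration}
For any cellular $J:\TT\to\ST$ and any $\TT$-model $X$, the unit $\eta_X:X\to J^*J_!X$ is a cofibration.
\end{Corollary}
\begin{proof}
After pulling back, a lifting problem becomes a factorisation $\eta_X=pf$ in which $p:Y\to J^*J_!X$ is a trivial fibration. By Lemma~\ref{lem:extension}, with the empty family, we can make $Y$ an $\ST$-model and $p$ an $\ST$-morphism. The transpose $s:J_!X\to Y$ of $f$ then satisfies $s\eta_X=f$ and $ps=1$.
\end{proof}

\section{Contractible embeddings and faithfulness}\label{sect:faithful}

\subsection{The criterion}

Since the limits which define a model are connected, constant presheaves are models and coproducts of models are computed as for presheaves. Call a model \emph{connected} if it is connected as a presheaf on $\TT$. The components of a model $X$ are the fibres of the map from $X$ to the constant presheaf on $\operatorname{colim}X$. They are therefore connected models, and $X$ is their coproduct.

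\begin{Theorem}\label{thm:criterion}
The following are equivalent for a globular theory $\TT$.
\begin{enumerate}
\item Each connected $\TT$-model embeds in a contractible $\TT$-model.
\item For all cellular morphisms $\TT\to\ST$ and $J:\ST\to\RT$, the left adjoint $J_!:\Mod(\ST)\to\Mod(\RT)$ is faithful.
\end{enumerate}
When they hold, each such $J$ is faithful.
\end{Theorem}
\begin{proof}
Assume (1) and let $X$ be an $\ST$-model. Let $(X_c)_{c\in C}$ be the components of its underlying $\TT$-model, and let $Z$ be the constant $\RT$-model on $C$. A cell of $Z$ of positive dimension is determined by its source. So, by induction on the generators of $\TT\to\ST$, the $\TT$-morphism $X\to Z$ is an $\ST$-morphism.

Embed each $X_c$ in a contractible $\TT$-model $K_c$, and put $K=\sum_cK_c$. The projection $K\to Z$ is a trivial fibration. By Lemma~\ref{lem:extension}, $K$ has an $\ST$-structure for which $X$ is a submodel. By the same lemma, applied to $J$ and the empty family, this extends to an $\RT$-structure. The inclusion $X\to J^*K$ now factors through $\eta_X$, which is therefore monic. This proves (2), and with it the last assertion.

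Conversely assume (2), and let $X$ be a connected $\TT$-model. Choose a cellular morphism $\TT\to\ST$ with $\ST$ contractible. Applying (2) to $\TT=\TT\to\ST$, we see that $X$ embeds in an $\ST$-model.

Next let $x,y$ be parallel $n$-cells of an $\ST$-model $W$, with $n\geq1$. We claim that $W$ embeds in an $\ST$-model in which they have a lifting. Adjoin to $\ST$ a lifting $\phi:(n)\to(n)$ of the source and target maps $(n-1)\rightrightarrows(n)$, and then a lifting $\psi:(n+1)\to(n)$ of the pair $(1,\phi)$. Make $W$ into an $\ST[\phi]$-model by setting $\phi(x)=y$, and $\phi(z)=z$ for $z\neq x$. By (2) it embeds in an $\ST[\phi][\psi]$-model, and there $\psi(x)$ is a lifting of $(x,y)$. This proves the claim.

Unions of chains of models are models. Iterating the claim transfinitely, we can therefore embed $X$ in an $\ST$-model in which all parallel pairs of positive dimension have liftings. As $X$ is connected it lies in a single component $K$ of this model, and $K$ has the same property.

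It remains to join any two $0$-cells of $K$ by a $1$-cell. Because $\ST$ is contractible, being so joined is an equivalence relation. For the same reason, given $a\in K(\vec m)$, all the $0$-cells $u^K(a)$ with $u:(0)\to\vec m$ lie in one class. Sending $a$ to this class gives a surjection from $K$ to the constant presheaf on the set of classes. Since $K$ is connected, there is only one class.
\end{proof}

Every globular set embeds in a contractible one, so the case $\TT=\Theta_0$ recovers \cite[Theorems 5.1(4) and 5.2]{Bou}. The form of (2) also shows that the two conditions are inherited along cellular morphisms.

\subsection{Globular operads and strict groupoids}

Following Manes \cite{Man}, a monad $(M,e,\mu)$ is \emph{taut} if $M$ preserves pullbacks along monomorphisms and the naturality squares of $e$ and $\mu$ at monomorphisms are pullbacks. In particular $M$ preserves monomorphisms. The monad of a globular operad is cartesian \cite{Lei}, hence taut, and its algebras are the models of a globular theory \cite{Ber,AraThesis}. The proof below is a topos version of the classical adjunction of an absorbing element to a semigroup.

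\begin{Theorem}\label{thm:taut}
Let $\TT$ be a globular theory whose monad on globular sets is taut; for instance, the theory of a globular operad. Then for all cellular morphisms $\TT\to\ST$ and $J:\ST\to\RT$, both $J$ and $J_!$ are faithful.
\end{Theorem}
\begin{proof}
Let $x:MX\to X$ be an algebra and let $\iota:X\to\widetilde X$ be the partial map classifier of the globular set $X$. Thus pullback of $\iota$ identifies maps $B\to\widetilde X$ with pairs $(A\rightarrowtail B,\ A\to X)$. A partial map on a subobject of $B$ is also a partial map on $B$, so $\widetilde X$ is injective with respect to monomorphisms, and hence contractible.

Let $\tilde x:M\widetilde X\to\widetilde X$ classify $(M\iota,x)$. By tautness, the three maps
\[
\tilde x\circ e_{\widetilde X},\qquad \tilde x\circ\mu_{\widetilde X},\qquad \tilde x\circ M\tilde x
\]
classify respectively
\[
(\iota,\ x\circ e_X),\qquad(M^2\iota,\ x\circ\mu_X),\qquad(M^2\iota,\ x\circ Mx).
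\]
The algebra laws for $x$ show that the first is the identity and that the other two are equal. So $(\widetilde X,\tilde x)$ is a contractible algebra, and $\iota$ is an algebra map by construction. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

In particular the faithfulness theorem holds over the theory of strict $\omega$-categories. It does not survive the addition of strict inverses.

\begin{Example}
Let $\widetilde\Theta$ be the theory of strict $\omega$-groupoids \cite{AraThesis}. Form $\ST$ by adjoining two operations of arity $(0)$, which assign to each object $x$ a $1$-cell $g:x\to x$ and a $2$-cell $\alpha:1_x\Rightarrow1_x$. Form $\RT$ by further adjoining $h:g\Rightarrow1_x$. In an $\RT$-model the interchange law gives
\[
h*_1(g*_0\alpha)=\alpha*_1h=h*_1(\alpha*_0g).
\]
Since $h$ is invertible, the operations $g*_0\alpha$ and $\alpha*_0g$ are equal in $\RT$. They are distinct in $\ST$. Indeed, take the strict $2$-group of the crossed module $0:\mathbb Z/3\to\mathbb Z/2$ with the sign action, and let $g$ and $\alpha$ be generators. Then $g*_0\alpha*_0g^{-1}=-\alpha\neq\alpha$. So the cellular morphism $\ST\to\RT$ is not faithful.
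\end{Example}

\section{Normal forms and comonadicity}\label{sect:normal}

In this section $\TT$ is a cellular theory and $J:\TT\to\ST$ a cellular morphism. We call the generators of $\Theta_0\to\TT$ \emph{old} and those of $J$ \emph{new}. Together they present $\ST$ by a chain $(\ST_\alpha)$ which starts at $\Theta_0$.

An \emph{expression} in an $\ST$-model $Y$ is a pair $(\phi,a)$, where $\phi:(n+1)\to\vec m$ is a generator and $a\in Y(\vec m)$. Its \emph{value} is the cell $\phi(a)$, and its \emph{arguments} are the finitely many cells in the image of $a:\vec m\to Y$.

Given a globular subset $A\subseteq Y$, let $W_0$ be its set of cells, and obtain $W_{k+1}$ from $W_k$ by adding the values of all expressions with arguments in $W_k$. These sets need not be closed under source and target, so the following requires an argument.

\begin{Lemma}\label{lem:generation}
The union $W=\bigcup_kW_k$ is the submodel of $Y$ generated by $A$.
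\end{Lemma}
\begin{proof}
Let $W^\circ$ be the largest globular subset contained in $W$. We show by induction that it is a sub-$\ST_\alpha$-model, and only the successor step needs comment. Let $\phi$ be the generator adjoined to $\ST_\alpha$ and let $a\in W^\circ(\vec m)$. Then $\phi(a)\in W$. Its source and target are values at $a$ of operations of $\ST_\alpha$, so they lie in $W^\circ$. Hence $\phi(a)\in W^\circ$. Thus $W^\circ$ is a submodel containing $A$. Every such submodel contains $W$, and the claim follows.
\end{proof}

\begin{Definition}
Let $X$ be a sub-$\TT$-model of an $\ST$-model $Y$. An expression is \emph{formal} if its generator is new or one of its arguments lies outside $X$. We call $Y$ a \emph{term extension} of $X$ if
\begin{itemize}
\item[(N1)] taking values is a bijection from formal expressions to cells outside $X$;
\item[(N2)] there is a function from cells to $\mathbb N$, called height, for which the value of each formal expression is higher than its arguments.
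\end{itemize}
\end{Definition}

\begin{Proposition}\label{prop:normal}
Each $\TT$-model $X$ has a term extension. For any term extension $Y$ of $X$, the induced map $e:J_!X\to Y$ is invertible.
\end{Proposition}
\begin{proof}
Let $\kappa$ be an infinite cardinal bounding the number of generators and the number of cells of $X$. By induction on dimension, construct a globular set $K\supseteq X$ with at most $\kappa$ cells in which each parallel pair has $\kappa$ liftings outside $X$. There are at most $\kappa$ pairs $(\phi,a)$ with $a\in K(\vec m)$. For each parallel pair $b$, choose an injection $\iota_b$ from the set of these into the set of liftings of $b$ outside $X$.

Now interpret the generators on $K$ in order. If $(\phi,a)$ is not formal, use the value given in $X$. Otherwise put $\phi(a)=\iota_b(\phi,a)$, where $b=\partial\phi^K(a)$. This makes $K$ an $\ST$-model containing the $\TT$-model $X$, in which distinct formal expressions have distinct values, all outside $X$. By Lemma~\ref{lem:generation}, the submodel generated by $X$ satisfies (N1). It satisfies (N2) if we take the height of a cell to be the least $k$ for which it lies in $W_k$.

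Let $Y$ be any term extension. Since $e\eta_X$ is monic, we may regard $X$ as a subobject of $J_!X$. It generates $J_!X$ by the universal property, so $J_!X=\bigcup_kW_k$. The map $e$ is injective on $W_0$; suppose it is injective on $W_k$. A cell $c$ of $W_{k+1}$ outside $X$ is the value of a formal expression $(\phi,a)$ with arguments in $W_k$. By injectivity on $W_k$, the expression $(\phi,ea)$ is again formal. By (N1), the cell $e(c)=\phi(ea)$ lies outside $X$ and determines $\phi$ and $ea$. It therefore determines $a$, and so $c$. Thus $e$ is injective on $W_{k+1}$, and by induction it is monic. Its image is a submodel containing $X$, and so is all of $Y$ by induction on height.
\end{proof}

\begin{Theorem}\label{thm:comonadic}
Let $\TT$ be a cellular theory and $J:\TT\to\ST$ a cellular morphism.
\begin{enumerate}
\item The naturality squares of the unit $\eta:1\to J^*J_!$ are pullbacks.
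\item The functor $J_!$ preserves connected limits.
\item The functor $J_!$ is comonadic. In particular, $J$ is faithful and reflects isomorphisms.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:normal}, each $J_!X$ is a term extension of $X$.

(1) Given $f:X\to X'$, put $g=J_!f$. We must show that $g$ sends each cell $c$ outside $X$ to a cell outside $X'$, and we use induction on height. Write $c=\phi(a)$ with $(\phi,a)$ formal. Either $\phi$ is new, or some argument lies outside $X$, in which case its image lies outside $X'$ by induction. In both cases $(\phi,ga)$ is formal, so that $g(c)\notin X'$.

(2) Let $X=\lim X_i$ be a connected limit, and put $Y=\lim J_!X_i\supseteq X$. By (1), the maps of the diagram $(J_!X_i)$ preserve and reflect membership of the $X_i$, and hence also formality. By connectedness, a cell of $Y$ lies outside $X$ just when all of its components lie outside the $X_i$, and an expression in $Y$ is formal just when all of its components are.

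It follows that distinct formal expressions in $Y$ have distinct values, all outside $X$. If $(c_i)$ is a cell outside $X$, then each $c_i$ is the value of a unique formal expression $(\phi_i,a_i)$. By uniqueness the $\phi_i$ coincide and the $a_i$ are compatible. This proves (N1). For (N2), use the height of any one fixed component. So $J_!X\cong Y$ by Proposition~\ref{prop:normal}.

(3) By (1), each $f$ is a pullback of $J^*J_!f$, so $J_!$ reflects isomorphisms. By (2) it preserves equalisers. The dual of Beck's theorem applies.
\end{proof}

Taking $\TT=\Theta_0$, we see that the monad of any coherator preserves connected limits, and that globular sets are comonadic over its models.

\section{Coherators and trivial cofibrations}\label{sect:homotopy}

\subsection{Weak equivalences and the pushout theorem}

A map $f:X\to Y$ of globular sets is a \emph{fibration} if it has the right lifting property against the source inclusions $\sigma:D^n\to D^{n+1}$. It is a \emph{weak equivalence} if, for each $n\geq-1$, each $b\in X(S^n)$ and each lifting $y$ of $fb$, there are a lifting $x$ of $b$ and a cell $fx\to y$. We apply these terms to morphisms of models through their underlying maps. A morphism of models is \emph{anodyne} if it has the left lifting property against fibrations of models.

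Call a parallel pair $(n)\rightrightarrows\vec m$ \emph{admissible} if $\dim\vec m\leq n+1$. An \emph{Ara--Henry coherator} is the colimit of a chain \eqref{eq:chain} in which liftings are adjoined only for admissible pairs, and in whose colimit all admissible pairs have liftings. One is obtained by adjoining liftings for all admissible pairs at each step. For its models the following hold, by \cite[Theorem 4.18]{Ara} and \cite[Section 2]{OAI}.
\begin{itemize}
\item The weak equivalences are the morphisms inducing bijections on components and on all homotopy groups. They satisfy two-out-of-three, and are closed under retracts and transfinite composition.
\item The trivial fibrations are exactly the fibrations which are weak equivalences, and each $X\to1$ is a fibration.
\end{itemize}
Every coherator receives a morphism from an Ara--Henry coherator, and restriction does not change underlying globular sets. So these facts hold for the models of every coherator.

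\begin{Theorem}[OpenAI \cite{OAI}]\label{thm:openai}
Let $X$ be a model of an Ara--Henry coherator which is a cell complex for the maps $FS^{n}\to FD^{n+1}$, $n\geq-1$. Then each pushout $X\to X^+$ of a map $F\sigma:FD^n\to FD^{n+1}$ is a weak equivalence.
\end{Theorem}

Say that a theory has the \emph{pushout property} if each anodyne map with cofibrant domain is a weak equivalence. Ara--Henry coherators have this property. When the domain is a cell complex, it follows from the theorem by the small object argument. A cofibrant $A$ is a retract of a cell complex $A'$, and an anodyne map $A\to B$ is then a retract of its pushout $A'\to A'+_AB$.

An Ara--Henry coherator is also a coherator in our sense. Indeed $FD^0$ is contractible, since all pairs into $(0)$ are admissible. Each $\vec m$ is obtained from $D^0$ by pushouts of source inclusions, so $F\vec m$ is contractible too. Apart from Corollary~\ref{cor:hh}, all that we shall use is the conclusion that \emph{some coherator has the pushout property}.

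\subsection{Globular spaces and frames}

A \emph{globular space} is a globular object $E$ in simplicial sets. We write $E_k$ for its globular set of $k$-simplices, and regard globular sets as discrete globular spaces.

Globular spaces carry the Reedy model structure \cite[Section 5.1]{Hov}. Its cofibrations are the monomorphisms. Its weak equivalences, which we call \emph{level equivalences}, are the maps inducing weak homotopy equivalences on each $E(n)$. A map $p$ is a (trivial) \emph{Reedy fibration} when each $\hat p_n$, $n\geq-1$, is a (trivial) Kan fibration. Discrete globular spaces are Reedy fibrant. For a globular set $A$ the functor $E\mapsto E(A)$ is right Quillen, and so sends level equivalences between Reedy fibrant objects to weak homotopy equivalences.

\begin{Lemma}\label{lem:invariance}
Let $f:P\to E$ and $f':P'\to E'$ be maps of Reedy fibrant globular spaces, related by a commutative square in which $P\to P'$ and $E\to E'$ are level equivalences. Then $f_0$ is a weak equivalence if and only if $f'_0$ is.
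\end{Lemma}
\begin{proof}
By definition, $f_0$ is a weak equivalence just when, for each $n\geq-1$, the map
\[
\theta_n:P(n+1)\times_{E(n+1)}E(n+2)\longrightarrow P(S^n)\times_{E(S^n)}E(n+1)
\]
sending $(x,\ fx\to y)$ to $(\partial x,y)$ is surjective on vertices. It factors through $P(n+1)\times_{E(S^n)}E(n+1)$ as a pullback of $E(n+2)\to E(S^{n+1})$ followed by a pullback of $P(n+1)\to P(S^n)$. So $\theta_n$ is a Kan fibration, and is surjective on vertices just when it is surjective on components. Its domain and codomain are pullbacks along Kan fibrations, hence homotopy pullbacks. The given square therefore induces weak homotopy equivalences on both.
\end{proof}

For a simplicial set $L$, let $E^L$ be the globular set $n\mapsto\sSet(L,E(n))$. It is a model if $E$ is a simplicial model. The map $E^L\to E^K$ lifts against a map $A\to B$ of globular sets just when $E(B)\to E(A)$ lifts against $K\to L$. We refer to this, and to its version for a map $E\to Z$, as \emph{transposition}.

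Borrowing a term from \cite{Hov}, we call a Reedy fibrant $E$ a \emph{frame} if its source maps $E(n+1)\to E(n)$ are weak homotopy equivalences. They are then trivial Kan fibrations. By transposition, in a frame the map $(d_1,d_0):E_1\to E_0\times E_0$ is a fibration, and $d_0$ and $d_1$ are trivial fibrations.

Call a map $E\to Z$ of simplicial models a \emph{matching fibration} if each map $E_k\to E^{\partial\Delta^k}\times_{Z^{\partial\Delta^k}}Z_k$ is a fibration. The small object argument gives two functorial weak factorisation systems on models. Their Reedy lifts to simplicial objects \cite{RV} provide the following.
\begin{itemize}
\item[(R1)] Each model $X$ has a functorial resolution $QX\to X$ by a degreewise cofibrant simplicial model. By transposition this map is a trivial Reedy fibration, and so a trivial fibration in each degree.
\item[(R2)] Each map of simplicial models factors functorially as a degreewise anodyne map followed by a matching fibration.
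\end{itemize}

\begin{Lemma}\label{lem:frame}
Let $p:E\to Z$ be a matching fibration of simplicial models of a coherator. Suppose that $Z$ is discrete and that all simplicial operators $E_k\to E_l$ are weak equivalences.
\begin{enumerate}
\item The map $p$ is a Reedy fibration.
\item If $Z=1$ then $E$ is a frame. If moreover $E_0\to1$ is a weak equivalence, then $E\to1$ is a level equivalence.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Lambda\subseteq\Delta^k$ be a horn. It is connected, so $Z^\Lambda=Z$ and $E_k\to E^\Lambda$ is a fibration. We show by induction on $k$ that this fibration is trivial. The inclusion of the apex into $\Lambda$ is a composite of pushouts of horn inclusions of dimension less than $k$. Hence $E^\Lambda\to E_0$ is a trivial fibration, and two-out-of-three completes the step. Transposing gives (1).

If $Z=1$, the matching condition transposes to the statement that the source maps are trivial Kan fibrations. Suppose that $E_0\to1$, and so each $E_k\to1$, is a weak equivalence. If the fibrations $E_l\to E^{\partial\Delta^l}$ are trivial for $l<k$, then $E^{\partial\Delta^k}\to1$ is a trivial fibration. By two-out-of-three, so is $E_k\to E^{\partial\Delta^k}$. By induction and transposition, $E\to1$ is a trivial Reedy fibration.
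\end{proof}

\subsection{Comparison and strictification}

We first transport frames from one coherator to another. The point is to make all choices naturally in the model. An operation of arity $\vec m$ then only has to be chosen on the contractible model $F\vec m$, where there is no obstruction.

\begin{Proposition}\label{prop:comparison}
Let $j:\TT\to\RT$ and $r:\RT\to\TT$ be morphisms of coherators, where $\TT$ has the pushout property. Let $\X\subseteq\Mod(\RT)$ be a small full subcategory. There are maps of simplicial $\RT$-models
\[
X\xleftarrow{\ a\ }PX\xrightarrow{\ b\ }r^*EX,
\]
natural in $X\in\X$, such that $a$ is a trivial Reedy fibration, $EX$ is a frame and $b_0$ is a weak equivalence. Furthermore, $X$ and $r^*j^*X$ are joined by a zigzag of weak equivalences natural in $X\in\X$.
\end{Proposition}
\begin{proof}
We may assume that $\X$ contains each $F\vec m$. Write $q:QX\to j^*X$ for the resolution (R1) of the $\TT$-model $j^*X$. Use (R2) to factor $QX\to1$ through a degreewise anodyne map $w:QX\to EX$. Each $q_k$ is a weak equivalence, and so is each $w_k$ by the pushout property. Hence the simplicial operators of $EX$ are weak equivalences, and $EX$ is a frame by Lemma~\ref{lem:frame}. Since $\RT$ is contractible, the same lemma shows that $E(F\vec m)\to1$ is a level equivalence.

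Regard $Q$, $E$ and the tautological functor $U:X\mapsto X$ as globular objects in the presheaf category $\E=[\X,\sSet]$. Both $U$ and $r^*E$ are $\RT$-models in $\E$. We use the injective model structures \cite[Proposition A.2.8.2]{Lur} on $\E$ and on globular objects in $\E$, whose trivial cofibrations are the monic pointwise equivalences. Factor the map of globular objects $(q,w)$ as
\[
Q\xrightarrow{\ i\ }P\xrightarrow{\ p=(a,b)\ }U\times r^*E
\]
with $i$ a trivial cofibration and $p$ a fibration.

If $A\to B$ is a trivial cofibration of $\E$, then $D^{n+1}\times A\cup S^n\times B\to D^{n+1}\times B$ is one of globular objects. So each $\hat p_n$ is a fibration in $\E$. Likewise $\X(X,-)\times(-)$ preserves trivial cofibrations, so each component $p_X$ is a Reedy fibration. Since $EX$ is Reedy fibrant and $ai=q$, it follows that each $a_X$ is a trivial Reedy fibration. By two-out-of-three, $p_{F\vec m}$ is a trivial Reedy fibration too.

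We claim that $\varnothing\to P(\vec m)$ has the left lifting property against $\hat p_n$. The object $U(\vec m)\in\E$ is the discrete representable $\X(F\vec m,-)$. The map $P(\vec m)\to U(\vec m)$ is a pointwise trivial Kan fibration, so it has a section $s$ by the Yoneda lemma. Consider the factorisation
\[
\varnothing\longrightarrow U(\vec m)\xrightarrow{\ s\ }P(\vec m).
\]
The first map lifts against $\hat p_n$, because the component of $\hat p_n$ at $F\vec m$ is surjective on vertices. The second does so because it is a trivial cofibration. This proves the claim.

Lemma~\ref{lem:extension}, applied to $\Theta_0\to\RT$ and the empty family, now makes $P$ an $\RT$-model in $\E$ and $p$ an $\RT$-morphism. Since $bi=w$, Lemma~\ref{lem:invariance} shows that $b_0$ is a weak equivalence. The required zigzag is
\[
X\longleftarrow(PX)_0\longrightarrow r^*(EX)_0\longleftarrow r^*(QX)_0\longrightarrow r^*j^*X.\qedhere
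\]
\end{proof}

The next result turns a map out of a resolution of $X$ into a map out of $X$ itself, at the cost of changing the target. It is this which lets us dispense with cofibrancy.

\begin{Proposition}\label{prop:strict}
Let $\TT$ be a cellular theory and $J:\TT\to\RT$ a cellular morphism. Consider a commutative square of simplicial $\TT$-models
\[
\xymatrix{P \ar[d]_a \ar[r]^b & E \ar[d]^p\\ X \ar[r]_g & Z}
\]
in which $X$ and $Z$ are discrete, $a$ is a trivial Reedy fibration, $b_0$ is a weak equivalence and $p$ is a Reedy fibration of simplicial $\RT$-models.

Then there are a Reedy fibration $p':E'\to Z$ of simplicial $\RT$-models and a weak equivalence of $\TT$-models $f:X\to E'_0$ with $p'_0f=g$. If $E$ is a frame, then so is $E'$.
\end{Proposition}
\begin{proof}
All factorisations and colimits below are formed in globular spaces.

We first reduce to the case where $b$ is monic. Factor $P\to1$ as a monomorphism $k:P\to K$ followed by a trivial Reedy fibration. By Lemma~\ref{lem:extension}, $K$ has a $\TT$-structure for which $k$ is a morphism, and by the same lemma this extends to an $\RT$-structure. Replace $E$ by $E\times K$ and $b$ by $(b,k)$. The projection $E\times K\to E$ is a trivial Reedy fibration. So the hypotheses are preserved, by Lemma~\ref{lem:invariance}, as is the property of being a frame.

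Next factor $(a,1):P+X\to X$ as a monomorphism $P+X\to M$ followed by a trivial Reedy fibration $M\to X$. Apply Lemma~\ref{lem:extension} to $\Theta_0\to\TT$ and the disjoint subobjects $P$ and $X$. This makes $M$ a simplicial $\TT$-model over $X$ with $P$ and $X$ as submodels. Both inclusions are level equivalences.

Finally, the maps $p$ and $M\to X\to Z$ agree on $P$. Factor the induced map as
\[
E+_PM\longrightarrow E'\xrightarrow{\ p'\ }Z,
\]
a monic level equivalence followed by a Reedy fibration. Then $E$ and $M$ are subobjects of $E'$ with intersection $P$, and $E\to E'$ is a level equivalence. In particular $E'$ is a frame if $E$ is.

The objects $P,M,E,E'$ are Reedy fibrant, so $P(\vec m)\to M(\vec m)$ and $E(\vec m)\to E'(\vec m)$ are trivial cofibrations of simplicial sets. The inclusion $E(\vec m)\to E(\vec m)\cup M(\vec m)$ is a pushout of the first. By two-out-of-three,
\[
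E(\vec m)\cup M(\vec m)\longrightarrow E'(\vec m)
\]
is therefore a trivial cofibration as well. Lemma~\ref{lem:extension}, applied to $\Theta_0\to\TT$ and the family $\{E,M\}$, makes $E'$ a simplicial $\TT$-model over $Z$ with $E$ and $M$ as submodels. Applied again, to $J$ and the family $\{E\}$, it makes $E'$ a simplicial $\RT$-model over $Z$.

Let $f$ be the degree zero part of the $\TT$-morphism $X\to M\to E'$, so that $p'_0f=g$. The horizontal maps in
\[
\xymatrix{P \ar[d]_b \ar[r] & M \ar[d] & X \ar[l] \ar[d]\\ E \ar[r] & E' & E' \ar@{=}[l]}
\]
are level equivalences. By Lemma~\ref{lem:invariance}, used twice, $f$ is a weak equivalence.
\end{proof}

\subsection{The model structure and the unit}

\begin{Theorem}\label{thm:model}
For every coherator $\RT$, the cofibrations, fibrations and weak equivalences form a cofibrantly generated Quillen model structure on $\Mod(\RT)$, in which all objects are fibrant. In particular, the conclusion of Theorem~\ref{thm:openai} holds for every model of every coherator.
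\end{Theorem}
\begin{proof}
We use the recognition theorem \cite[Theorem 2.1.19]{Hov}, with generating sets $\{FS^n\to FD^{n+1}\}$ and $\{F\sigma\}$. Given the facts listed before Theorem~\ref{thm:openai}, it only remains to show that each anodyne map $i:A\to X$ is a weak equivalence.

Choose a coherator $\TT$ with the pushout property and morphisms $\TT\to\RT\to\TT$. Apply Proposition~\ref{prop:comparison} to $X$. To the resulting span apply Proposition~\ref{prop:strict}, with $J$ the identity of $\RT$ and $Z=1$. We obtain a weak equivalence of $\RT$-models $f:X\to E'_0$, where the simplicial $\RT$-model $E'$ is a frame.

We conclude by Quillen's path object argument. Since $A\to1$ is a fibration, $i$ has a retraction $\rho$. The square
\[
\xymatrix@C=4em{A \ar[d]_i \ar[r]^{s_0fi} & E'_1 \ar[d]^{(d_1,d_0)}\\ X \ar@{.>}[ur]^H \ar[r]_-{(f,\,fi\rho)} & E'_0\times E'_0}
\]
has a diagonal $H$. As $d_0$, $d_1$ and $f$ are weak equivalences, so in turn are $H$, $fi\rho$ and $i\rho$. But $i$ is a retract of $i\rho$.
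\end{proof}

\begin{Theorem}\label{thm:unit}
Let $J:\TT\to\RT$ be a morphism of coherators.
\begin{enumerate}
\item The adjunction $J_!\dashv J^*$ is a Quillen equivalence.
\item If $J$ is cellular, then $\eta_X:X\to J^*J_!X$ is a split monic trivial cofibration for every $\TT$-model $X$. Consequently $J_!$ preserves and reflects all weak equivalences.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The functor $J^*$ preserves fibrations and weak equivalences, so it is right Quillen. It suffices to show that it induces an equivalence of homotopy categories. Choose $r:\RT\to\TT$ and put $G=r^*J^*$. By Theorem~\ref{thm:model}, both theories have the pushout property.

Given $\RT$-models $X$ and $Y$, Proposition~\ref{prop:comparison} provides isomorphisms $\theta_X:X\cong GX$ and $\theta_Y:Y\cong GY$ in the homotopy category such that $Gf=\theta_Yf\theta_X^{-1}$ for every morphism of models $f:X\to Y$. When $X$ is cofibrant, these $f$ represent all maps from $X$ to $Y$ in the homotopy category. So $r^*J^*$ induces a fully faithful and essentially surjective functor. By symmetry so does $J^*r^*$, and (1) follows.

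(2) Since all objects are fibrant, (1) shows that $\eta$ is a weak equivalence at cofibrant models. For general $X$, let $q:Q\to X$ be the resolution (R1). Use (R2) to factor $J_!q$ as
\[
J_!Q\longrightarrow E\xrightarrow{\ p\ }J_!X.
\]
The transpose $b:Q\to J^*E$ of the first map is a degreewise weak equivalence, because each $Q_k$ is cofibrant and anodyne maps are weak equivalences. The simplicial operators of $E$ are therefore weak equivalences, and $p$ is a Reedy fibration by Lemma~\ref{lem:frame}.

As $pb=\eta_Xq$, Proposition~\ref{prop:strict} applies. It factors $\eta_X$ as a weak equivalence $f:X\to J^*E'_0$ followed by an $\RT$-morphism $p'_0$. The transpose $s:J_!X\to E'_0$ of $f$ satisfies $s\eta_X=f$ and $p'_0s=1$. Thus $\eta_X$ is a retract of $f$, and so a weak equivalence. It is a cofibration by Corollary~\ref{cor:cofibration}, and it splits because $X$ is fibrant. The last assertion follows from naturality of $\eta$ and two-out-of-three.
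\end{proof}

\begin{Corollary}\label{cor:hh}
For every coherator $\RT$, the localisation of $\Mod(\RT)$ at the weak equivalences is equivalent to the homotopy category of spaces.
\end{Corollary}
\begin{proof}
For an Ara--Henry coherator $\TT$ this is proved in \cite{OAI}, using \cite[Corollary 5.3.13]{Hen}. Apply Theorem~\ref{thm:unit}(1) to any morphism $\TT\to\RT$.
\end{proof}

\section{Iterated algebraic injectives of arbitrary length}\label{sect:general}

We end by returning to the abstract setting of \cite[Section 3.2]{Bou}. Let $\C$ be locally presentable, and let $(\C_k)_{k\leq\lambda}$ be a tower of algebraic injectives over $\C_0=\C$. Thus an object of $\C_{k+1}$ is an object $X$ of $\C_k$ with a chosen extension of each map $A\to X$ along each member $A\to B$ of a given small family $\I_{k+1}$. Morphisms preserve the choices, and at limit ordinals one takes limits. All the forgetful functors have left adjoints \cite[Proposition 3.8]{Bou}, and we write $F_k:\C\to\C_k$ for those out of $\C$.

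The following is \cite[Theorem 4.5(4)]{Bou} when $\lambda=\omega$ and the members of each $\I_{k+1}$ have finitely presentable domains. Neither hypothesis is needed.

\begin{Theorem}
Let $\B$ be a set of morphisms of $\C$ such that all $\B$-cellular morphisms are monic. Suppose that the members of each $\I_{k+1}$ are $F_k\B$-cellular. Then the left adjoint $\C_m\to\C_n$ is faithful for all $m<n\leq\lambda$.
\end{Theorem}
\begin{proof}
Let $X\in\C_m$. By the small object argument there is a monomorphism $X\to K$ in $\C$ with $K$ injective with respect to $\B$. We lift $K$ to each $\C_k$ in turn, in such a way that $X\to K$ lifts to $\C_k$ for $k\leq m$. Limit stages are automatic.

Suppose that $K$ has been lifted to $\C_k$. By adjointness it is injective with respect to $F_k\B$, and hence with respect to $\I_{k+1}$. Consider a map $A\to K$ which is to be extended. If $k<m$ and it factors in $\C_k$ through $X$, then it does so uniquely, and we use the extension chosen in $X$. Otherwise we use any extension. This completes the induction.

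We have now embedded $X$ in an object of $\C_m$ which underlies an object of $\C_n$. The embedding factors through the unit at $X$, which is therefore monic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AraThesis} D.~Ara, \emph{Sur les $\infty$-groupo\"ides de Grothendieck et une variante $\infty$-cat\'egorique}, PhD thesis, Universit\'e Paris 7, 2010.

\bibitem{Ara} D.~Ara, On the homotopy theory of Grothendieck $\infty$-groupoids, \emph{J. Pure Appl. Algebra} 217 (2013), 1237--1278.

\bibitem{Ber} C.~Berger, A cellular nerve for higher categories, \emph{Adv. Math.} 169 (2002), 118--175.

\bibitem{BM} C.~Berger and I.~Moerdijk, Axiomatic homotopy theory for operads, \emph{Comment. Math. Helv.} 78 (2003), 805--831.

\bibitem{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Bou} J.~Bourke, Iterated algebraic injectivity and the faithfulness conjecture, \emph{Higher Structures} 4 (2020); arXiv:1811.09532.

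\bibitem{BG} J.~Bourke and R.~Garner, Monads and theories, \emph{Adv. Math.} 351 (2019), 1024--1071.

\bibitem{DFMRV} C.~J.~Dean, E.~Finster, I.~Markakis, D.~Reutter and J.~Vicary, Computads for weak $\omega$-categories as an inductive type, arXiv:2208.08719.

\bibitem{Hen} S.~Henry, Algebraic models of homotopy types and the homotopy hypothesis, arXiv:1609.04622.

\bibitem{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Lei} T.~Leinster, \emph{Higher operads, higher categories}, Cambridge University Press, 2004.

\bibitem{Lur} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Mal} G.~Maltsiniotis, Grothendieck $\infty$-groupoids, and still another definition of $\infty$-categories, arXiv:1009.2331.

\bibitem{Man} E.~G.~Manes, Taut monads and $T0$-spaces, \emph{Theoret. Comput. Sci.} 275 (2002), 79--109.

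\bibitem{Mar} I.~Markakis, Computads for generalised signatures, arXiv:2303.11978.

\bibitem{Nik} T.~Nikolaus, Algebraic models for higher categories, \emph{Indag. Math.} 21 (2011), 52--75.

\bibitem{OAI} OpenAI, The Grothendieck homotopy hypothesis via elementary expansions, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{RV} E.~Riehl and D.~Verity, The theory and practice of Reedy categories, \emph{Theory Appl. Categ.} 29 (2014), 256--301.

\end{thebibliography}
\end{document}
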